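\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\FF}{\mathbb F}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\epsilon}

\title[Quantum FII spherical functions by self-duality]
{Self-duality and the spherical functions of the\\
quantum symmetric pair of type FII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han recently proved Schl\"osser's conjecture that the zonal spherical
functions of the quantum symmetric pair FII are Askey--Wilson polynomials,
and determined the corresponding radial operator. We give a short proof of
the full theorem. Computing one matrix element of the braiding in two ways
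shows that the spherical functions are self-dual. Together with their
three-term recurrence, this determines them from the function of degree one
and the quantum dimension of the $26$-dimensional module. The radial operator
is then a corollary, and comes from an explicit central element.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Previous results}
Letzter \cite{Let04} identified the zonal spherical functions of standard
quantum symmetric pairs with reduced restricted root system as Macdonald
polynomials. Schl\"osser \cite{Sch} extended the identification, with
Macdonald--Koornwinder polynomials, to all finite types except FII. For FII he
conjectured an Askey--Wilson answer. Han \cite[Theorem~2.1]{Han} proved the
conjecture and found the radial operator. His theorem is stated in
Section~\ref{sec:statement}, and his proof is the only one I know of.

That proof has two main parts. The first computes the spherical function of
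degree two. It uses an explicit model of the $26$-dimensional module $V$, bases
of Levi invariants in $V\otimes V$, lowering words of length up to $16$, and
Gram projections. The second shows that a suitable radial part involves only
three shifts. It uses the surjectivity of Letzter's Harish-Chandra map
\cite{Let08}, a support bound from \cite{Sch}, a symmetry theorem of Meereboer
\cite{Mee}, and an auxiliary grading.

\subsection*{What is new}
We prove the same theorem without either part. The new step is a direct proof,
a few lines long, of the duality
\[
 \phi_m(K_{n\beta})\,\phi_n(1)=\phi_n(K_{m\beta})\,\phi_m(1)
\]
for the spherical functions $\phi_m$ (Lemma~\ref{lem:duality}). After that, the
only data needed about $F_4$ are $\phi_1$ and the weights of $V$. Weyl symmetry
of the restrictions is a by-product. Radial parts play no role in the
identification, and we use nothing about them or the Harish-Chandra map beyond
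the defining properties needed to state the theorem.

The proof of duality is a coideal analogue of the $R$-matrix proof of
Macdonald's symmetry identity in type $A$ by Etingof and Kirillov \cite{EK}. The
idea that duality and a three-term recurrence force Askey--Wilson polynomials is
Leonard's \cite{Leo}, although we do not use his theorem.
Lemma~\ref{lem:unique} is standard (see \cite{Let03,Mee}). The spherical vector
of $V$ appears in \cite{Wat}. The formula for $\phi_1$, the tensor construction
of spherical vectors, and the final Vandermonde argument are in \cite{Han}. We
prove all of these facts below.

\section{Statement and standard tools}\label{sec:statement}

We use the conventions of \cite{Han}. Let $q$ be an indeterminate and
$\FF=\overline{\mathbb C(q)}$. We work over $\FF$;
Sections~\ref{sec:one}--\ref{sec:ident} hold verbatim over $\mathbb Q(q)$. Put
\[
 [n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad \{n\}=q^n+q^{-n}.
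\]
With $(e_i,e_j)=2\delta_{ij}$, the simple roots of $F_4$ are
\[
 \alpha_1=e_2-e_3,\quad \alpha_2=e_3-e_4,\quad \alpha_3=e_4,\quad
 \alpha_4=\tfrac12(e_1-e_2-e_3-e_4).
\]
The weight lattice $\mathsf P$ equals the root lattice, the fourth fundamental
weight is $\beta=e_1$, and $\rho=\frac12(11e_1+5e_2+3e_3+e_4)$.

Let $U=U_q(F_4)$, with generators $E_i,F_i$ and $K_h$ for
$h\in\operatorname{Hom}(\mathsf P,\mathbb Z)$. For $\nu\in\mathsf P$, the element
$K_\nu$ acts on weight $\mu$ by $q^{(\nu,\mu)}$. Put $K_i=K_{\alpha_i}$ and
$q_i=q^{(\alpha_i,\alpha_i)/2}$. The $K_h$ are group-like, and
\[
 \Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
 \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
The counit is $\eps$, and the antipode satisfies
$\mathsf S^2(x)=K_{-2\rho}xK_{2\rho}$. Modules are finite-dimensional of
type~$1$. We write $M[\mu]$ for a weight space and $V(\lambda)$ for the simple
module of highest weight $\lambda$. Put $V_m=V(m\beta)$ and $V=V_1$, and fix
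highest vectors $v_m\in V_m$.

\subsection*{Spherical functions}
Let $X=\{1,2,3\}$ and $U_X=\langle E_i,F_i,K_i^{\pm1}:i\in X\rangle$. The longest
element $w_X$ of the corresponding Weyl group fixes $e_1$ and negates
$e_2,e_3,e_4$. Let $T=T''_{w_X,1}$ be Lusztig's braid operator. The FII coideal
subalgebra $B$ is generated by $U_X$, the $K_h$ with $h(\beta)=0$, and
\[
 B_4=F_4+q^5\,T(E_4)K_4^{-1}.
\]
It satisfies $\Delta B\subset B\otimes U$ \cite[Proposition~5.2]{Kol}.

A vector $v\in M$ is \emph{spherical} if $bv=\eps(b)v$ for all $b\in B$, and a
covector $\ell\in M^*$ is \emph{spherical} if $\ell\circ b=\eps(b)\ell$ for all
$b\in B$. We shall see that $V_m$ has a unique spherical vector
$w_m=v_m+(\text{lower weights})$ and a unique spherical covector $f_m$ with
$f_m(v_m)=1$. The $m$th spherical function is $\phi_m(x)=f_m(xw_m)$.

The shifted restriction of a matrix coefficient $\phi(x)=\ell(xv)$ is
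\[
 \Res\phi=\sum_\mu q^{-(\rho,\mu)}\ell(v_\mu)\,e^\mu\in\FF[\mathsf P],
\]
where the $v_\mu$ are the weight components of $v$. Put
\[
 z=e^\beta,\qquad S=z+z^{-1},\qquad z_n=q^{2n+11},\qquad
 \theta_n=z_n+z_n^{-1}.
\]
The $\theta_n$, $n\ge0$, are distinct. Fix compatible rational powers of $q$.
For $r\in\mathbb Q$ let $\tau_r$ be the shift
$e^\mu\mapsto q^{(r\beta,\mu)}e^\mu$, so that $\tau_rg(z)=g(q^{2r}z)$.

\subsection*{Askey--Wilson polynomials}
For base $q^2$ and parameters $(q^{11},-q^7,q^5,-q)$, the Askey--Wilson operator
is $D_{\rm AW}=A(z)(\tau_1-1)+A(z^{-1})(\tau_{-1}-1)$, where
\[
 A(z)=\frac{(1-q^{11}z)(1+q^7z)(1-q^5z)(1+qz)}{(1-z^2)(1-q^2z^2)}.
\]
The Askey--Wilson polynomial
\begin{equation}\label{eq:series}
 R_m(z)=\sum_{k\ge0}
 \frac{(q^{-2m},\,q^{2m+22},\,q^{11}z^{-1},\,q^{11}z;\,q^2)_k}
      {(q^2,\,-q^{18},\,q^{16},\,-q^{12};\,q^2)_k}\,q^{2k}
\end{equation}
has degree $m$ in $S$. By \cite{AW} (see also \cite[\S14.1]{KLS}),
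\begin{equation}\label{eq:AW}
 D_{\rm AW}R_m=(q^{-2m}-1)(1-q^{2m+22})R_m=q^{11}(\theta_m-\theta_0)R_m .
\end{equation}
Let $P_m$ be the multiple of $R_m$ that is monic in $S$.

\subsection*{Radial parts}
These definitions are used only in Section~\ref{sec:radial}. Form
$\widetilde U$ and $\widetilde B$ by allowing all
$h\in\operatorname{Hom}(\mathsf P,\mathbb Q)$ in the definitions of $U$ and $B$.
Let $\mathcal N^-$ be the algebra generated by the image of $F_4$ under the
right adjoint action of $U_X$. The Harish-Chandra map is
$\HC=\eps\otimes\id\otimes\eps$ with respect to the Iwasawa decomposition
\[
 \widetilde U\cong\mathcal N^-\otimes\FF[K_{r\beta}:r\in\mathbb Q]
 \otimes\widetilde B .
\]
For $x$ in the centralizer $Z_{\widetilde U}(\widetilde B)$, the shifted radial
part $\Rad(x)$ is a finite sum $\sum_r a_r\tau_r$ with
$a_r\in\operatorname{Frac}\FF[\mathsf P]$. By its construction
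\cite[3.1--3.3]{Sch},
\begin{equation}\label{eq:rad}
 \Rad(x)\Res\phi_m=\Res\bigl(y\mapsto\phi_m(yx)\bigr).
\end{equation}

\begin{theorem}[Han]
\textup{(a)} For every $m\ge0$, $\Res\phi_m=q^{-11m}P_m(z)$.

\textup{(b)} There is $x\in Z_{\widetilde U}(\widetilde B)$ with
\[
 \HC(x)=K_\beta+q^{-22}K_{-\beta},\qquad
 \Rad(x)=q^{-22}D_{\rm AW}+(1+q^{-22})\id .
\]
\end{theorem}

\subsection*{Tools}
We use four textbook facts about $U$.

\smallskip\noindent
\textbf{(F1)} Modules are semisimple, and simple modules have their classical
characters \cite[Chapter~5]{Jan}. In particular $V\cong V^*$. The weights of $V$
are the $24$ short roots $\pm e_i$ and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$,
each once, and $0$, twice. If $V(\lambda)$ occurs in $V_m\otimes V$, then
$\lambda-m\beta$ is a weight of $V$.

\smallskip\noindent
\textbf{(F2)} On a module, $T(x)$ acts as $TxT^{-1}$, where $T$ is the product
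of the operators $T_i$ along any reduced word for $w_X$. Here $T_i$ maps $M[\mu]$
bijectively to $M[s_i\mu]$ by
\[
 T_i=\sum_{b-a-c=\langle\alpha_i^\vee,\mu\rangle}
 (-1)^bq_i^{\,b-ac}E_i^{(a)}F_i^{(b)}E_i^{(c)}
\]
\cite[5.2.1, 37.1, 39.4]{Lus}. So $T$ fixes $U_X$-invariant vectors and
covectors. On a two-dimensional $i$-string $u,F_iu$ we have $T_iu=-q_iF_iu$ and
$T_iF_iu=u$.

\smallskip\noindent
\textbf{(F3)} There is a $U$-linear braiding
$\mathcal R\colon M\otimes N\to N\otimes M$ such that
\[
 \mathcal R(u\otimes v)\in q^{(\mu,\nu)}\,v\otimes u
 +\sum_{\xi>0}N[\nu+\xi]\otimes M[\mu-\xi]
 \qquad(u\in M[\mu],\ v\in N[\nu]).
\]
It is the inverse of the isomorphism in \cite[Theorem~7.3]{Jan}.

\smallskip\noindent
\textbf{(F4)} For each Weyl group orbit $O\subset\mathsf P$, there is a central
element of $U$ that acts on every $V(\lambda)$ by
$\sum_{\mu\in O}q^{2(\mu,\lambda+\rho)}$ \cite[Chapter~6]{Jan}.

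\section{Uniqueness and degree one}\label{sec:one}

Write $E=E_4$, $F=F_4$, $\alpha=\alpha_4$ and $\gamma=w_X\alpha=\beta-\alpha$.
Then $(\alpha,\beta)=1$ and $(\alpha,\gamma)=-1$.

\begin{lemma}\label{lem:unique}
If $V(\lambda)$ has a nonzero spherical vector or covector, then its component
of weight $\lambda$ is nonzero, and $\lambda\in\mathbb Z\beta$. Hence spherical
vectors and covectors of $V(\lambda)$ are determined by that component.
\end{lemma}

\begin{proof}
Let $v\ne0$ be spherical. The toral generators of $B$ force its weights into
$\mathbb Z\beta$, and each weight component is $U_X$-invariant. Let $v'$ be the
nonzero component of weight $k\beta$ with $k$ maximal. The component of $B_4v$
of weight $k\beta+\gamma$ is $q^{5-k}TEv'$. So every $E_i$ kills $v'$, and
$k\beta=\lambda$.

For a covector $\ell$, define $\ell'$ and $k$ in the same way. On the weight
space of weight $k\beta+\alpha$ we have $\ell B_4=\ell'F$. So $\ell'F_i=0$ for
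every $i$, and again $k\beta=\lambda$.
\end{proof}

\begin{lemma}\label{lem:one}
The vector $w_1$ and the covector $f_1$ exist, and
$q^{11}\Res\phi_1=S+[2]/[3]$.
\end{lemma}

\begin{proof}
\emph{Step 1: the zero weight space.}
For $i=3,4$, the operator $t_i=F_iE_i$ on the plane $V[0]$ has rank one and
trace $[2]$, because $E_iF_i=[2]$ on the line $V[\alpha_i]$. Also
\[
 \tr(t_3t_4)=\tr_{V[0]}(F_3F_4E_3E_4)
 =\tr_{V[\alpha_3+\alpha_4]}(E_3F_3\,E_4F_4)=1 .
\]
Write the rank-one idempotent $\pi=1-t_3/[2]$ as $u\mapsto\eta(u)y$, with
$y\in V[0]$, $\eta\in V[0]^*$ and $\eta(y)=1$. We have $E_3\pi=0$ and
$\pi F_3=0$, and $\pm\alpha_1,\pm\alpha_2$ are not weights of $V$. So $y$ and
$\eta$, which have weight zero, are $U_X$-invariant. Moreover,
\begin{equation}\label{eq:eta}
 \eta(FEy)=\tr(\pi t_4)=[2]-1/[2]=[3]/[2]\ne0 .
\end{equation}

\emph{Step 2: $T^2=q^9$ on $V[\mu]$ for
$\mu=\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$.}
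For $i\in X$, the $i$-strings through these weights have dimension one or two.
By (F2), $T_i^2$ acts on $V[\mu]$ by $1$ if $(\alpha_i,\mu)=0$, and by $-q_i$
otherwise. Since $w_X=s_{i_1}\cdots s_{i_9}$ is an involution,
$T^2=T_{i_1}\cdots T_{i_9}T_{i_9}\cdots T_{i_1}$. Removing squares from the
middle outwards gives one factor $-q^{(\delta,\delta)/2}$ for each positive root
$\delta$ of $U_X$ not orthogonal to $\mu$. These roots are $e_2,e_3,e_4$ and one
of $e_i\pm e_j$ for each $2\le i<j\le4$. The product is $(-q)^3(-q^2)^3=q^9$.

\emph{Step 3: the spherical equations.}
We seek $w_1=u_++u_0+u_-$ and $f_1=\ell_++\ell_0+\ell_-$, with components of
weights $\beta,0,-\beta$, where $u_+=v_1$, $\ell_+(v_1)=1$, $u_0\in\FF y$ and
$\ell_0\in\FF\eta$. All components are invariant under $U_X$ and the toral
generators of $B$. The remaining conditions $B_4w_1=0$ and $f_1B_4=0$ read
\begin{align}
 Fu_+&=-q^5\,TEu_0\ \text{ in }V[\gamma],&
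 Fu_0&=-q^6\,TEu_-\ \text{ in }V[-\alpha],\label{eq:right}\\
 \ell_0F&=-q^3\ell_+ET^{-1}\ \text{ on }V[\alpha],&
 \ell_-F&=-q^4\ell_0ET^{-1}\ \text{ on }V[-\gamma].\label{eq:left}
\end{align}
These four weight spaces are lines. By \eqref{eq:eta}, and since $FE=1$ on
$V[-\beta]$, the equations can be solved in turn for $u_0,u_-,\ell_0,\ell_-$.

By \eqref{eq:right} and Step~2, $T^{-1}Eu_0=-q^{-14}Fu_+$ and
$T^{-1}Eu_-=-q^{-15}Fu_0$. Apply \eqref{eq:left} to $Eu_0$ and $Eu_-$, and use
$EF=FE$ on $V[0]$:
\begin{gather*}
 \ell_0(FEu_0)=q^{-11}\ell_+(EFu_+)=q^{-11},\\
 \ell_-(u_-)=\ell_-(FEu_-)=q^{-11}\ell_0(EFu_0)=q^{-22}.
\end{gather*}
The first line and \eqref{eq:eta} give $\ell_0(u_0)=q^{-11}[2]/[3]$. Since
$(\rho,\beta)=11$, the formula follows.
\end{proof}

\section{Recurrence and duality}

Let $v\in M$ and $\ell\in M^*$ be spherical, and let $N$ be any module. Since
$\Delta B\subset B\otimes U$,
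\begin{equation}\label{eq:linear}
 v\otimes(\cdot)\colon N\to M\otimes N
 \quad\text{and}\quad
 \ell\otimes\id\colon M\otimes N\to N
 \quad\text{are $B$-linear.}
\end{equation}
In particular, tensor products of spherical vectors are spherical, and likewise
for covectors. By (F1), the quantum dimension of $V$ is
\begin{equation}\label{eq:d}
 d=\tr_VK_{-2\rho}=2+\{22\}+\{10\}+\{6\}+\{2\}+\{11\}\{5\}\{3\}\{1\}.
\end{equation}

\begin{lemma}\label{lem:rec}
All $w_m$ and $f_m$ exist. The function $G_m=q^{11m}\Res\phi_m$ is a monic
polynomial of degree $m$ in $S$, and there are scalars $b_m,c_m$ with
\begin{equation}\label{eq:R}
 G_1G_m=G_{m+1}+b_mG_m+c_mG_{m-1}\quad(m\ge1),
 \qquad c_1=G_1(z_0)^2/d .\tag{R}
\end{equation}
\end{lemma}

\begin{proof}
We have $G_0=1$, and Lemma~\ref{lem:one} covers degree one. Given $w_j,f_j$ for
$j\le m$, decompose $V_m\otimes V$ into simple modules. The components of
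$w_m\otimes w_1$ and of $f_m\otimes f_1$ are spherical. In the unique summand
$V_{m+1}$, generated by $v_m\otimes v_1$, they provide $w_{m+1}$ and $f_{m+1}$.
By Lemma~\ref{lem:unique} and (F1), the only other summands with nonzero
components are copies of $V_m$ and $V_{m-1}$. So the matrix coefficient of
$f_m\otimes f_1$ and $w_m\otimes w_1$ lies in
$\phi_{m+1}+\FF\phi_m+\FF\phi_{m-1}$. Its restriction is
$\Res\phi_m\Res\phi_1$. This proves the recurrence, and hence that $G_m$ is
monic of degree $m$ in $S$. Note that, by the definition of $\Res$,
\begin{equation}\label{eq:values}
 \phi_m(K_\nu)=q^{-11m}G_m\bigl(q^{(\nu+\rho,\beta)}\bigr).
\end{equation}

The value of $c_1$ is an instance of Schur orthogonality, which we check
directly. Since $V\cong V^*$, there is a nondegenerate bilinear form $\Omega$ on
$V$, unique up to a scalar, with $\Omega(xu,v)=\Omega(u,\mathsf S(x)v)$. It is a
$U$-linear map $V\otimes V\to\FF$. By \eqref{eq:linear} and
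Lemma~\ref{lem:unique}, we may scale it so that $\Omega(w_1,\cdot)=f_1$.

The form $(u,v)\mapsto\Omega(v,K_{-2\rho}u)$ has the same invariance property,
by the formula for $\mathsf S^2$. At $(w_1,w_1)$ the two forms take the values
$\phi_1(1)=q^{-11}G_1(q^{11})$ and $\phi_1(K_{-2\rho})=q^{-11}G_1(q^{-11})$.
These are equal and nonzero by Lemma~\ref{lem:one}, so the two forms coincide.

Take bases $(a_i)$, $(a^i)$ of $V$ with $\Omega(a^i,a_j)=\delta_{ij}$. The
trivial summand of $V\otimes V$ is spanned by the coevaluation vector
$\iota=\sum_i a_i\otimes a^i$, and
\[
 \Omega(\iota)=\sum_i\Omega(a^i,K_{-2\rho}a_i)=d,\qquad
 (f_1\otimes\id)\iota=\sum_i\Omega(w_1,a_i)a^i=w_1 .
\]
So the trivial component of $w_1\otimes w_1$ is $\phi_1(1)\,\iota/d$, and
$f_1\otimes f_1$ takes the value $\phi_1(1)^2/d$ on it. Hence
$c_1=q^{22}\phi_1(1)^2/d=G_1(z_0)^2/d$.
\end{proof}

\begin{lemma}[Duality]\label{lem:duality}
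For all $m,n\ge0$,
\begin{equation}\label{eq:D}
 G_m(z_n)\,G_n(z_0)=G_n(z_m)\,G_m(z_0).\tag{D}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:linear}, the map
\[
 \Phi\colon V_n\to V_m,\qquad
 \Phi(u)=(f_n\otimes\id)\,\mathcal R(w_m\otimes u),
\]
is $B$-linear. So $f_m\circ\Phi$ and $\Phi(w_n)$ are spherical. The terms with
$\xi>0$ in (F3) vanish when $u=v_n$, and they never contribute to the highest
weight of $V_m$. Therefore $\Phi(v_n)=K_{n\beta}w_m$, and the coefficient of
$v_m$ in $\Phi(u)$ is $f_n(K_{m\beta}u)$. Lemma~\ref{lem:unique} now gives
\[
 f_m\circ\Phi=\phi_m(K_{n\beta})\,f_n,\qquad
 \Phi(w_n)=\phi_n(K_{m\beta})\,w_m .
\]
Computing $f_m(\Phi(w_n))$ in both ways gives
$\phi_m(K_{n\beta})\phi_n(1)=\phi_n(K_{m\beta})\phi_m(1)$. By
\eqref{eq:values}, this is \eqref{eq:D}.
\end{proof}

\section{Proof of part (a)}\label{sec:ident}

\begin{lemma}\label{lem:AW}
The polynomials $P_m$ also satisfy \eqref{eq:D} and a recurrence of the form
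\eqref{eq:R}, with the same $c_1$. Moreover, $P_1=G_1$.
\end{lemma}

\begin{proof}
The series \eqref{eq:series} shows that $R_m(z_0)=1$ and $R_m(z_n)=R_n(z_m)$.
So $P_m(z_0)\ne0$, $R_m=P_m/P_m(z_0)$, and \eqref{eq:D} holds.

Evaluate equation \eqref{eq:AW} for $R_n$ at $z_m$, and use this symmetry. We
find that
\begin{equation}\label{eq:AWrec}
 q^{11}(S-\theta_0)R_m=A(z_m)(R_{m+1}-R_m)+A(z_m^{-1})(R_{m-1}-R_m)
\end{equation}
holds at every $z_n$, and hence identically. For $m=0$ the last term is absent,
because $A(z_0^{-1})=0$. This gives a three-term recurrence for the $P_m$.
Substitution in $A$ gives
\[
 A(z_0)=q^{11}\frac{\{9\}[8]}{[6]},\qquad
 A(z_1^{-1})=q^{11}\frac{\{3\}[4]}{[13][6]}.
\]
Using $\{a\}[b]=[a+b]-[a-b]$, the case $m=0$ of \eqref{eq:AWrec} yields
\[
 P_1=S-\{11\}+\frac{\{9\}[8]}{[6]}=S+\frac{[5]-[1]}{[6]}
 =S+\frac{[2]}{[3]}=G_1 .
\]
For $m=1$, the left side of \eqref{eq:AWrec} is $A(z_0)(R_1-1)R_1$. So the
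coefficient of $R_0$ in the expansion of $R_1^2$ is $1/d'$, where
\[
 d'=\frac{A(z_0)}{A(z_1^{-1})}=\frac{[13]\{4\}\{9\}}{\{3\}}
 =[13]\bigl(\{10\}-\{4\}+\{2\}\bigr).
\]
Both this expression and \eqref{eq:d} expand to
\[
 \{22\}+\{20\}+\{18\}+\{14\}+\{12\}+2\{10\}+\{8\}+\{6\}+\{4\}+2\{2\}+2 .
\]
So $d'=d$, and the coefficient of $P_0$ in $P_1^2$ is $P_1(z_0)^2/d=c_1$.
\end{proof}

We now prove $G_m=P_m$ by induction. Let $m\ge1$ and suppose that $G_n=P_n$ for
all $n\le m$. Subtracting the two recurrences gives
\[
 H:=G_{m+1}-P_{m+1}=bR_m+cR_{m-1}
\]
for some scalars $b,c$, with $c=0$ if $m=1$. Subtracting the two dualities gives
$H(z_n)=H(z_0)R_n(z_{m+1})$ for $n\le m$. Since $R_j(z_n)=R_n(z_j)$, it follows
that
\[
 H(z_0)\,g(z_{m+1})=b\,g(z_m)+c\,g(z_{m-1})
\]
for $g=R_0,\dots,R_m$, and hence for every polynomial $g$ of degree at most $m$
in $S$. If $m\ge2$, the choice $g=(S-\theta_{m+1})(S-\theta_m)$ gives $c=0$. So
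$c=0$ in all cases, and then $g=S-\theta_{m+1}$ gives $b=0$. Thus
$G_{m+1}=P_{m+1}$, which proves~(a).\qed

\section{Proof of part (b)}\label{sec:radial}

Let $C_{\rm s}$ and $C_{\rm l}$ be the central elements given by (F4) for the
short roots and for the long roots $\pm e_i\pm e_j$. They act on $V_m$ by
\[
 z_m^2+z_m^{-2}+\{5\}\{3\}\{1\}\,\theta_m+\kappa
 \qquad\text{and}\qquad
 \kappa\,(z_m^2+z_m^{-2})+\kappa',
\]
where $\kappa=\{10\}+\{6\}+\{2\}$ and
$\kappa'=\{10\}\{6\}+\{10\}\{2\}+\{6\}\{2\}$. Therefore
\[
 x=\frac{C_{\rm s}-\kappa-\kappa^{-1}(C_{\rm l}-\kappa')}
        {q^{11}\{5\}\{3\}\{1\}}
\]
acts on $V_m$ by $\lambda_m=q^{-11}\theta_m=q^{2m}+q^{-22-2m}$. It is central in
$U$, so it has weight zero and is also central in $\widetilde U$.

Write $\HC(x)=\sum_r p_rK_{r\beta}$. The vector $w_m$ is
$\widetilde B$-invariant, since its weights lie in $\mathbb Z\beta$. The
generators of $\mathcal N^-$ have counit zero and strictly lower the
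$e_1$-coordinate of weights. So the coefficient of $v_m$ in $xw_m$ is
$\sum_r p_rq^{2rm}$, and this sum equals $\lambda_m$ for every $m\ge0$. The
sequences $(q^{2rm})_{m\ge0}$ are linearly independent. Hence
$\HC(x)=K_\beta+q^{-22}K_{-\beta}$.

Finally, \eqref{eq:rad} and part~(a) give $\Rad(x)P_m=\lambda_mP_m$. By
\eqref{eq:AW}, the operator $q^{-22}D_{\rm AW}+(1+q^{-22})\id$ also multiplies
$P_m$ by $\lambda_m$. The difference of the two operators is therefore a finite
sum $\sum_r a_r\tau_r$ that kills all powers of $S$:
\[
 \sum_r a_r\,(q^{2r}z+q^{-2r}z^{-1})^j=0\qquad(j\ge0).
\]
This is a Vandermonde system with distinct nodes, so every $a_r$ vanishes. This
proves~(b).\qed

\end{document}
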